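\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{adden}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{prince}[thm]{Principle}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\CP{{\mathbb{CP}}}
\def\D{{\mathcal D}}\def\J{{\mathcal J}}\def\M{{\mathcal M}}
\def\ep{\varepsilon}\def\ostd{\omega_{\rm std}}
\def\id{\operatorname{id}}\def\Im{\operatorname{Im}}

\begin{document}
\title{Symplectic forms on Lefschetz pencils by inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Gompf: a linear system with symplectic
data on its fibers determines a symplectic structure, and the symplectic
structures adapted to a Lefschetz pencil have a homotopy-theoretic
classification. We also show that the classification must keep track of the
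normal framings of the thimbles.
\end{abstract}
\maketitle

\section{Introduction}

A symplectic form solves a partial differential equation, whereas a Lefschetz
pencil is assembled from handles. Nevertheless, each structure comes close to
determining the other. Donaldson \cite{D} found pencils on all closed integral
symplectic manifolds. Gompf went in the opposite direction, first for
2--dimensional fibers \cite{G1} and then in general \cite{G}. This article gives
simpler proofs of the results of \cite{G}. We begin with the objects involved.
Let $\ostd$ be the Fubini--Study form on $\CP^k$, with lines of area $1$.

\begin{de}
Let $X$ be a closed, oriented $2n$--manifold and $B\subset X$ a closed
submanifold of codimension $2k+2\ge4$. Let $f\colon X-B\to\CP^k$ be smooth, and
suppose a neighborhood $V$ of $B$ is a (correctly oriented) complex vector bundle
$p\colon V\to B$ on whose fibers $f$ is projectivization. Write
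$F_y=f^{-1}(y)\cup B$.

An almost-complex structure $J$ is \emph{$(\ostd,f)$--tame} if
$f^*\ostd(v,Jv)>0$ whenever $df(v)\neq0$. If $J$ is such a structure, continuous
on $X$, then $(f,J)$ is a \emph{linear $k$--system}.

The map $f$ is a \emph{Lefschetz pencil} if $k=1$, $f$ is injective on its
critical set $K$, and $f=\sum z_i^2$ in oriented charts at each point of $K$.
\end{de}

The two results can be summarized as follows.

\begin{prince}\label{A}
Taming symplectic forms on the fibers of a linear system, if they match along $B$
and in cohomology, determine a symplectic form on $X$ up to isotopy.
\end{prince}

\begin{prince}\label{B}
Suppose a pencil is built from Lagrangian vanishing cycles. Finding an adapted
symplectic form is then equivalent to contracting one loop in the space of
symplectic forms on the fiber.
\end{prince}

The precise statements are Theorem~\ref{system} and Theorem~\ref{pencil}; the
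latter is the main theorem of \cite{G}. The only proofs we know are the original
ones. For Principle~\ref{A}, these splice a local model into the form on each
fiber by Weinstein isotopies, build a form that is singular along $B$, and repair
it by a dilation. For Principle~\ref{B}, they construct global almost-complex
structures and apply Principle~\ref{A} separately at each parameter value. The
resulting discontinuous family must then be smoothed, together with its isotopies
of the fiber.

We use instead the formula
\[ \eta^t=\eta+d\big((1-t^{\chi})\lambda\big),\qquad d\lambda=f^*\ostd-\eta, \]
where $\chi$ is a slowly varying function vanishing near $B$. It turns a closed,
fiberwise symplectic form $\eta$ into a symplectic one, in the same class and
smoothly in parameters, without changing it near $B$. For pencils we may therefore
forget about nondegeneracy on $X$. The classification then comes from pushing the
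difference of two closed forms off the singular fibers by a flow. No global
almost-complex structure is needed for this.

One point in the statement of \cite[Theorem 3.3]{G} needs correction. A vanishing
cycle comes with a normal framing, and the forms being classified must respect the
framings along the thimbles. This is condition (5) of Theorem~\ref{pencil}, which
is not printed in \cite{G}. Proposition~\ref{example} shows that without it both
the existence criterion and the classification are false. We make no other change
to that statement.

Several ingredients are borrowed. The patching formula (\ref{patch}) is
Thurston's \cite{T}, as adapted in \cite{G1,G}. The space $\J_\ep$ and the model
$\omega_V$ come from \cite{G}. Lemma~\ref{cutoff} is a case of Gromov's weak
flexibility lemma, proved in general by B\"ar and Hanke \cite{BH}.
Lemma~\ref{inflate} is a relative of inflation along holomorphic curves
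\cite{Mc,CPP}. The local model of a critical point is Seidel's \cite{S2}.

Throughout, $\gamma|Z$ denotes the pullback of a form to $Z$, while equality
\emph{along} $Z$ means equality on $TX|Z$. Primitives of exact forms are chosen by
linear operators, so they depend smoothly on parameters and vanish when the form
does.

\section{Linear systems}

Since $f$ trivializes the projectivization of $V$, we can identify $V$ with a
neighborhood of the zero section in $N=L\otimes\C^{k+1}$, for a line bundle
$L\to B$, so that $f(\ell\otimes w)=[w]$. Give $L$ a Hermitian metric and a unitary
connection with Chern form $\kappa$, and let $r$ be the norm on $N$. A local
unitary frame of $L$ determines a fiber coordinate $z\in\C^{k+1}$ and a connection
form $ia$. On $V-B$, set
\[ \beta=\frac1{2\pi}\Big(\frac{\Im(\bar z\cdot dz)}{|z|^2}+p^*a\Big),
\qquad\text{so that}\qquad d\beta=f^*\ostd-p^*\kappa . \]
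Let $c_f\in H^2(X;\R)\cong H^2(X-B;\R)$ be the class of $f^*\ostd$. Fix a cutoff
$\chi_0(r)$ supported in $V$ and equal to $1$ near $B$. Then
$\Theta=f^*\ostd-d(\chi_0\beta)$ is smooth on $X$ and represents $c_f$.

If $J$ is $(\ostd,f)$--tame and $df(v)=0$, then $f^*\ostd(Jv,J^2v)=0$, so
$df(Jv)=0$. Thus $\ker df$ is $J$--complex. By continuity, so are the bundles
$TF_y|B$ and their intersection $TB$. We call $J$ \emph{regular} if
$dz\circ J-i\,dz=O(r)$ near $B$.

A complex structure on $TB$ and a complement $\nu$ to $TB$ in $TX|B$ determine a
regular structure $J_V$ near $B$, as follows. Let $H$ be the horizontal
distribution of the connection, and extend $\nu$ to a complement of $H$. Let $J_V$
be the given structure on $H\cong p^*TB$, and $i$ on $\nu\cong TV/H\cong p^*N$.
This is regular since $dz|H=O(r)$. It makes $f$ holomorphic since
$H\subset\ker df$.

\begin{thm}[{\cite[Theorem 2.3]{G}}]\label{system}
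Let $(f,J)$ be a linear $k$--system, and $\nu\cong N$ a smooth $J$--complex
complement to $TB$. Let $\omega_B$ be a symplectic form on $B$ that tames $J|B$
and represents $c_f|B$. Then $\omega_B$ has a closed extension $\zeta$ in the class
$c_f$ that makes $\nu$ orthogonal to $TB$ and agrees with the Hermitian form on
each complex line of $\nu$.

Suppose that, for some such $\zeta$, each $F_y$ has a neighborhood $W_y$ carrying
a closed 2--form $\eta_y$ that tames $J$ on $\ker df$ over $W_y-B$, equals $\zeta$
on every $TF_{y'}|B$, and satisfies $[\eta_y-\zeta]=0\in H^2(W_y,B;\R)$. Then
$(f,J)$ determines an isotopy class $\Omega$ of symplectic forms representing
$c_f$.
\end{thm}

To describe $\Omega$, fix a metric on $X$, and let $U_\ep$ be the
$\ep$--neighborhood of $B$. Let $\J_\ep$ consist of the continuous almost-complex
structures at distance less than $\ep$ from $J$ that equal $J$ along $B$ and
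outside $U_\ep$, and make each $F_y\cap U_\ep$ complex.

\begin{adden}[{\cite[Addenda 2.4, 2.6]{G}}]\label{addendum}
For small $\ep$, the symplectic forms in the class $c_f$ that tame some element of
$\J_\ep$ all lie in $\Omega$. Given a regular value $y_0$, one such form $\omega$
extends $\omega_B$, makes $\nu$ orthogonal to $TB$, is compatible with $J$ on
$\nu$, and is isotopic to $\eta_{y_0}$ on $F_{y_0}$ by an isotopy fixing $B$. If
$J$ is regular (for example, if $J=J_V$ near $B$), then $\omega$ and the
intermediate forms on $F_{y_0}$ can be taken to tame $J$ itself.
\end{adden}

We need two lemmas. Both use the divergence of $\int_0d\rho/\rho$: a monotone
function $\chi(\rho)$, constant near $0$, can pass between $0$ and $1$ in any
given interval $(0,\rho_0)$ with $|\rho\chi'|$ as small as we like. We call such a
cutoff \emph{slow}.

\begin{lem}\label{cutoff}
Let $Z$ be a compact submanifold and $\eta$ a closed 2--form. Let $\gamma_u$,
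$0\le u\le1$, be 2--forms near $Z$ with $\gamma_0=\eta$, $d\gamma_1=0$ and
$\gamma_u|Z=\eta|Z$, and with $\gamma_u=\eta$ near $\partial Z$. For any $\ep>0$
there is a path $\eta_u=\eta+d\theta_u$, $\theta_0=0$, such that:
\begin{itemize}
\item[(a)] $\theta_u$ vanishes along $Z$, near $\partial Z$, and outside an
arbitrarily thin neighborhood of $Z$;
\item[(b)] $\eta_u=\gamma_u$ along $Z$, and $\eta_1=\gamma_1$ near $Z$;
\item[(c)] at each point of that neighborhood, $\eta_u$ is within $\ep$ of some
$\gamma_{u'}$.
\end{itemize}
The construction works in compact families, and gives $\theta_u=0$ if all
$\gamma_u$ equal $\eta$ on the neighborhood.
\end{lem}

\begin{proof}
Let $\rho$ be the radius in a tubular neighborhood of $Z$, and $P$ the radial
homotopy operator. Then $P$ of any form is $O(\rho)$, and $\gamma=dP\gamma+Pd\gamma$
when $\gamma|Z=0$. Put $\alpha_u=P(\gamma_u-\eta)$. Then $\partial_u\alpha_u$ and
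$\eta+d\alpha_u-\gamma_u$ are $O(\rho)$, and the latter vanishes for $u=1$. Set
$\theta_u=\alpha_{u\chi(\rho)}$, where $\chi$ is a slow cutoff equal to $1$ near
$Z$. We have
\[ d\theta_u=(d\alpha)_{u\chi}+u\,d\chi\wedge(\partial_u\alpha)_{u\chi}, \]
and the last term is $O(|\rho\chi'|)$.
\end{proof}

\begin{lem}\label{inflate}
Let $\eta$ be a closed form representing $c_f$. Let $J$ be a regular,
$(\ostd,f)$--tame structure near $B$ that $\eta$ tames along $B$. For all small
$r_0$ and all $t_0\in(0,1)$ there is a path $\eta^t$, $t_0\le t\le1$, with
$\eta^1=\eta$, such that:
\begin{itemize}
\item[(a)] $\eta^t-\eta$ has a primitive vanishing near $B$;
\item[(b)] $\eta^t=t\eta+(1-t)f^*\ostd$ outside the tube $\{r<r_0\}$;
\item[(c)] $\eta^t$ tames $J$ on $\{r\le r_0\}$.
\end{itemize}
For a compact family of pairs $(\eta,J)$, we can take $\eta^t$ to depend smoothly
on $\eta$ and not at all on $J$.
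\end{lem}

\begin{proof}
Write $\Theta-\eta=d\mu$ and put $\lambda=\chi_0\beta+\mu$, so that
$d\lambda=f^*\ostd-\eta$ on $X-B$. Choose $r_0$ so that
$\eta(v,Jv)\ge c|v|^2$ on $\{r\le r_0\}$, with $c>0$. Let $\chi(r)$ be a slow
cutoff, equal to $0$ near $B$ and to $1$ for $r\ge r_0$. With $\varphi=t^\chi$,
define
\begin{align*}
\eta^t&=\eta+d\big((1-\varphi)\lambda\big)\\
&=\varphi\,\big(\eta+|\log t|\,r\chi'\;d\log r\wedge\lambda\big)+(1-\varphi)f^*\ostd .
\end{align*}
Then (a) and (b) are clear. Since $d\log r=\operatorname{Re}(\bar z\cdot dz)/|z|^2$,
regularity gives $2\pi\lambda=-d\log r\circ J+\mu'$ with $\mu'$ bounded. For
$a=d\log r(v)$ and $b=d\log r(Jv)$, completing the square yields
\[ 2\pi(d\log r\wedge\lambda)(v,Jv)=a^2+b^2+a\mu'(Jv)-b\mu'(v)\ \ge\ -C|v|^2. \]
We also have $f^*\ostd(v,Jv)\ge0$ and $\chi'\ge0$. Hence (c) holds once
$C|\log t_0|\,r\chi'<2\pi c$. All the choices are uniform in compact families.
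\end{proof}

\begin{proof}[Proof of Theorem~\ref{system} and Addendum~\ref{addendum}]
We first note a fact of linear algebra (cf \cite[Lemma 4.4]{G1}):
\begin{itemize}
\item[$(*)$] A real-linear endomorphism of $\C^{k+1}$, $k\ge1$, that preserves
every complex line is a complex scalar.
\end{itemize}
Indeed, testing on $v$ and $iv$ shows that its linear and antilinear parts each
preserve every line. The linear part is therefore a scalar. The antilinear part
sends $e_a$ to $c_ae_a$, and testing on $e_a+e_b$ and $e_a+ie_b$ gives
$c_a=c_b=-c_b$.

By $(*)$, $J$ induces $\pm i$ on $N$. Near $B$, the isomorphism
$r\,df\colon TX/\ker df\to T\CP^k$ has uniformly bounded distortion. So two
nearby almost-complex structures preserving $\ker df$ induce nearby structures on
$T\CP^k$. Comparing $J$ with $\pm J_V$ modulo $H$, we see that tameness forces the
sign $+$. Thus the structure $J_V$ built from $J|B$ and $\nu$ equals $J$ along
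$B$. The same comparison shows that, for small $\ep$, every $J'\in\J_\ep$ is
$(\ostd,f)$--tame.

Regular structures are dense in $\J_\ep$. To see this, note that for
$J'\in\J_\ep$ the operator $Q=(1-J'J_V)/2$ equals $1$ along $B$, preserves
$\ker df$, and satisfies $QJ_V=J'Q$. Conjugate $J_V$ by $1-\chi+\chi Q$, where
$\chi$ passes from $0$ near $B$ to $1$ within a very thin tube. The result is close
to $J'$, equals $J_V$ near $B$, and equals $J'$ outside the tube.

To construct $\zeta$, take a representative $\zeta_0$ of $c_f$ extending
$\omega_B$. Let $\gamma$ be a 2--form that along $B$ is the orthogonal sum of
$\omega_B$ and the Hermitian form on $\nu$. Then
$\zeta=\zeta_0+d(\chi_0P(\gamma-\zeta_0))$ equals $\gamma$ along $B$. Applying the
same correction to the $\zeta$ of the hypothesis changes neither its restrictions
to the bundles $TF_y|B$ nor the relative classes. So we may assume that this
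$\zeta$ equals $\gamma$ along $B$.

Let $E\subset TX$ be the union of $\ker df$ and the bundles $TF_y|B$. It is
closed, so its unit vectors form a compact set. Apply Lemma~\ref{cutoff} with $Z=B$
to the linear path from $\eta_y$ to $\zeta$. This replaces $\eta_y$ by a form
$\zeta+d\alpha_y$ that still tames $J$ on $E$, with $\alpha_y=0$ near $B$. By
compactness, $W_y$ contains all fibers over some neighborhood of $y$. Choose a
finite partition of unity $\{\rho_i\}$ on $\CP^k$ subordinate to these
neighborhoods, and set
\begin{equation}\label{patch}
\eta=\zeta+d\sum_i(\rho_i\circ f)\,\alpha_{y_i}.
\end{equation}
This equals $\zeta$ near $B$. On $\ker df$ it is a convex combination of the forms
$\zeta+d\alpha_{y_i}$. Hence it tames $J$ on $E$, and it tames every $J'\in\J_\ep$
on $E$ if $\ep$ is small.

Let $J_0,J_1\in\J_\ep$ be regular, and choose $r_0$ for both as in
Lemma~\ref{inflate}. Consider unit vectors $v$ based outside $\{r<r_0\}$. The
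function $\eta(v,J_iv)$ is positive near $E$, while $f^*\ostd(v,J_iv)$ is
nonnegative and is positive off $E$. So $t\eta+(1-t)f^*\ostd$ tames both $J_i$
there for small $t$. The lemma now gives one form $\omega=\eta^t$ in the class
$c_f$ that tames both $J_0$ and $J_1$ on all of $X$.

Suppose $\omega_0$ and $\omega_1$ represent $c_f$ and tame $J_0,J_1\in\J_\ep$,
respectively. By density we may take both $J_i$ to be regular. The segments from
$\omega_i$ to $\omega$ consist of $J_i$--taming forms, so $\omega_0$ and $\omega_1$
are isotopic by Moser's theorem \cite{M}. The resulting class $\Omega$ depends only
on $(f,J)$, since any two of the sets $\J_\ep$, for any metrics, contain a third.

Finally, $\omega=\zeta$ near $B$. For small $\ep$, both $\omega$ and the original
$\eta_{y_0}$ tame $J_0$ on $F_{y_0}$, and their difference has a primitive
vanishing along $B$. Moser's isotopy for the segment between them therefore fixes
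$B$. If $J$ is regular, take $J_0=J$.
\end{proof}

\section{Lefschetz pencils}

Let $(F,\omega_F)$ be a closed symplectic $(2n-2)$--manifold, and $B\subset F$ a
symplectic submanifold Poincar\'e dual to $[\omega_F]$. Write
$\omega_B=\omega_F|B$. By Weinstein's theorem \cite{W}, we can identify a
neighborhood of $B$ with one in its normal bundle $L$ so that $\kappa=\omega_B$ and
$\omega_F=p^*\omega_B+d(r^2\beta)$.

Let $\D$ be the group of orientation-preserving diffeomorphisms of $F$ fixing $B$
and $TF|B$. Let $\D_{\omega_F}$ be its symplectic subgroup, and
$i_*\colon\pi_1(\D_{\omega_F})\to\pi_1(\D)$ the map induced by inclusion. By the
uniqueness of smooth and symplectic tubular neighborhoods, we may replace both
groups by their subgroups of maps equal to $\id$ near $B$. Let
$\delta\in\pi_0(\D_{\omega_F})$ be the full counterclockwise twist around $B$. Fix
Lagrangian embeddings $S_1,\dots,S_m$ of $S^{n-1}$ in $F-B$ whose Dehn twists have
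product $\delta$ in $\pi_0(\D_{\omega_F})$.

We recall the pencils built from these data in \cite[Proposition 3.1]{G}. Split
$\CP^1$ into disks $\Delta$ and $\Delta'$. Choose polar coordinates on $\Delta$ in
which the vanishing arcs $A_j$ are radial segments from $0$ to interior points, and
put $A=\bigcup A_j$. For each $S_j$, attach the standard local model of a critical
point to a product. (See \cite[Section 1.2]{S2}. The construction is local near
$S_j$, so it does not need $\omega_F$ to be exact.) This gives a Lefschetz
fibration $Y\to\Delta$ with central fiber $F$, and a closed form $\omega_Y$ that is
symplectic on the fibers away from $K$. They have these properties:
\begin{itemize}
\item Near $F$ and near $\Delta\times B$, the fibration is a product and
$\omega_Y$ is pulled back from $\omega_F$.
\item Each $S_j$ bounds a Lagrangian thimble $D_j$ over $A_j$, which is
$A_j\times S_j$ near $F$, and $Y\simeq F\cup\bigcup D_j$.
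\item At the critical point $x_j\in D_j$ there are charts in which $f=\sum z_i^2$,
$\omega_Y$ is standard, $A_j$ is the positive real axis and $D_j=\R^n$.
\item The monodromy around $\partial\Delta$ is the product of the Dehn twists.
\end{itemize}
A fixed path in $\D_{\omega_F}$ from this product to the twist $\delta$ gives a
fiberwise symplectic trivialization over $\partial\Delta$, which makes one full
turn near $B$. Compose it with a loop $g$ in $\D$, use the result to attach
$\Delta'\times F$, and blow down $\CP^1\times B$. This yields the pencil $(X,f)$
classified by $[g]\in\pi_1(\D)$. In the trivialization over $\Delta'$, the
restrictions of $\omega_Y$ to the fibers over $\partial\Delta$ form the loop
$g_*\omega_F$. Near $B$, the product structures over $\Delta$ and $\Delta'$
identify each $F_y\cap V$ with a neighborhood in $L$ by means of a unit vector in
the line $y$.

Let $J^*$ denote the complex structure on $TX|K$ given by the charts, and also the
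one on any complement $\nu\cong N$ of $TB$. For a regular value $y\in A_j$, the
form $\omega_Y$ identifies the normal bundle of the sphere $S_y=D_j\cap F_y$ in
$F_y$ with $T^*S_y$. This is the framing that is part of the data of a vanishing
cycle. Using the round metric, we write it as a map $J^*$ from $TS_y$ to the normal
bundle. Near $x_j$ it is a positive multiple of $i$. A form $\eta$ vanishing on
these spheres is \emph{framed} if $\eta(v,J^*v)>0$ for all nonzero $v\in TS_y$.
This condition is convex, and it implies that $\eta$ is nondegenerate on
$TF_y|S_y$.

\begin{thm}[{cf \cite[Theorem 3.3]{G}}]\label{pencil}
If $n=2$, assume that every component of every $F-S_j$ meets $B$. Consider pairs
consisting of a symplectic form $\omega$ on $X$ and an isotopy $\psi_s$ of $(F,B)$,
with $\psi_0=\id$ and $\psi_1^*\omega_F=\omega|F$, such that:
\begin{enumerate}
\item[\rm(1)] each $\psi_s^*\omega_F$ restricts to $\omega_B$ on $B$ and to $0$ on
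each $S_j$;
\item[\rm(2)] $\omega$ is symplectic on each $F_y-K$, and (for $n\ne2$) each $D_j$
is Lagrangian;
\item[\rm(3)] $\omega$ is compatible with $J^*$ on $TX|K$ (for $n\ge2$) and on the
$\omega$--normal bundle of $B$;
\item[\rm(4)] $[\omega]=c_f$;
\item[\rm(5)] for $n\ge3$, $\omega$ and each $\psi_s^*\omega_F$ are framed.
\end{enumerate}
Such a pair exists if and only if $[g]\in\Im i_*$. In that case, the pairs are
classified up to deformation by $\pi_2(\D/\D_{\omega_F})$. They are classified by
$\ker i_*$ if we also allow symplectomorphisms that preserve $f$ and fix
$f^{-1}(A)$.
\end{thm}

\begin{proof}
Let $\M$ be the space of symplectic forms $\omega_F+da$ on $F$ with $a=0$ near $B$.
By Moser's method, $h\mapsto h_*\omega_F$ is a fibration from the identity
component of $\D$ onto a component of $\M$, whose fiber consists of the
symplectomorphisms. Hence $\pi_2(\M)=\pi_2(\D/\D_{\omega_F})$, and there is an
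exact sequence
\begin{equation}\label{exact}
\pi_2(\D)\to\pi_2(\M)\to\pi_1(\D_{\omega_F})\xrightarrow{\,i_*\,}\pi_1(\D)\to\pi_1(\M).
\end{equation}
We will match deformation classes of pairs with homotopy classes of extensions of
the loop $g_*\omega_F$ to maps $\Delta'\to\M$.

Assume for now that $n\ge3$. The tangent spaces of the fibers $F_y-K$, together
with the complex hyperplanes in $TX|K$, form a compact set of planes. Given (3),
the first half of (2) says that the form is nondegenerate on all of them. We call
this being \emph{fiberwise symplectic}. It is a $C^0$--open condition.

\smallskip\noindent\emph{Step 1: Replacing isotopies by paths of forms.}
Lift the vector field generating $\psi_s|B$ horizontally to $V$, and cut it off by
a function of $r$. The resulting isotopy $H_s$ of $X$ preserves $f$, is complex
linear on $N$, and is the identity near the thimbles. The pairs
$\big((H_u)_*\omega,\ \psi_s\circ H_{us}^{-1}\big)$, $0\le u\le1$, give a
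deformation retraction onto the pairs for which $\psi_s$ fixes $B$ pointwise.

For these, $\omega_s=\psi_s^*\omega_F$ is a path of symplectic forms with
$[\omega_s-\omega_F]=0\in H^2(F,B;\R)$. Conversely, Moser's method realizes any
such path by an isotopy fixing $B$. Two isotopies realizing the same path differ by
a path of symplectomorphisms starting at $\id$, which we can contract. So we may
replace $\psi$ by the path $\omega_s$, which we call the \emph{tail} of $\omega$.
Whenever we deform a form on $X$, we prolong its tail by the resulting path of
restrictions to $F$.

Now enlarge the class of pairs by allowing any \emph{closed} form $\eta$, with a
tail, that satisfies (1)--(5). Each of Steps 2--5 deforms a compact family of pairs
into a smaller class, and members already in that class remain in it. Applying this
to a point and to an interval shows that the deformation classes are unaffected.

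\smallskip\noindent\emph{Step 2: Nondegeneracy on $X$ is irrelevant.}
Build $J_V$ from the $\eta$--normal bundle of $B$ and a fixed $\omega_B$--tame
structure on $TB$. By (3), $\eta$ tames $J_V$ along $B$. Apply
Lemma~\ref{inflate}, with a tube that misses the thimbles. Inside the tube,
$\eta^t$ tames $J_V$, so it is symplectic and fiberwise symplectic. Outside, it
restricts to $t\eta$ on the fibers, on the thimbles and on $TX|K$. Thus (1)--(5)
persist. Outside the tube we also have
\[ (\eta^t)^n=t^{n-1}\big(t\,\eta^n+n(1-t)\,\eta^{n-1}\wedge f^*\ostd\big). \]
Every component of $F_y-K$ meets $B$, so $\eta$ orients the fibers correctly. The
second term is therefore positive off $K$ for $t<1$, and the first is positive
near $K$ by (3). It follows that $\eta^t$ is symplectic for small $t$, and for all
$t$ if $\eta$ is symplectic. So the original class and the enlarged one have the
same deformation classes. From now on we work in the enlarged class.

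\smallskip
We will compare each $\eta$ with one reference form. The form
$\omega_V=p^*\omega_B+d(r^2\beta)$ on $V$ satisfies (3) along $B$, and restricts to
$\omega_F$ on each fiber. Over $\Delta$, it differs from $\omega_Y$ by
$d(r^2f^*b)$ for a 1--form $b$ on $\Delta$. Thus $\omega_Y+d(\chi_0r^2f^*b)$ and
$\omega_V$ fit together on the union of $f^{-1}(\Delta)$ and a thin tube around
$B$. Up to homotopy, this union is $F$ with $n$--cells attached. Since $n\ge3$ and
$c_f|F=[\omega_F]$, the form extends to a closed form $\zeta$ on $X$ representing
$c_f$. It equals $\omega_V$ near $B$ and $\omega_Y$ near the thimbles, and it is
fiberwise symplectic over a neighborhood of $\Delta$. Write $\xi=\eta-\zeta$.

\smallskip\noindent\emph{Step 3: Making $\xi$ vanish near $F$, with constant tail.}
Along $B$, the form $\eta$ is determined by a complement of $TB$ and a Hermitian
form on $N$. Both range over convex sets, so we can move them linearly to their
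values for $\omega_V$. Extend the resulting path along $B$ to a path $\gamma_u$
from $\eta$ to $\omega_V$ near $B$, by adding to the linear path a correction that
depends linearly on the discrepancy. Each $\gamma_u$ satisfies (3) and is fiberwise
symplectic near $B$. Lemma~\ref{cutoff} now makes $\xi=0$ near $B$. The same
procedure on $F$, applied to the forms of the tail, makes them equal to $\omega_F$
near $B$ without moving the ends of the tail. Hence $\omega_s=\omega_F+d\alpha_s$,
where $\alpha_0=0$ and $\alpha_s=0$ near $B$.

Let $U$ be a small disk about $0$ over which $Y$ is the product $U\times F$. Pull
$\xi$ back by a radial homotopy of $U$ rel boundary that collapses a smaller disk
$U'$ to $0$. This preserves (1)--(5), since the thimbles and the fiberwise
restriction of $\zeta$ are constant in the product. Afterwards, $\xi=d\alpha_1$
over $U'$.

We now move the tail into $U'$. Let $\chi(|y|)$ be $1$ near $0$ and $0$ near
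$\partial U'$, and put $s=1-u\chi$ for $0\le u\le1$. Since $H^1(S^{n-1})=0$, we can
write $\alpha_s|S_j=dh_{j,s}$. The thimbles are disjoint over the support of
$d\chi$. So there is a function $h$, vanishing near $B$, that equals
$\partial_sh_{j,s}$ on each $D_j$ over that support. Replace $\xi$ over $U'$ by
\[ d\big(\alpha_{s(y)}+h\,ds\big), \]
and shorten the tail to $[0,1-u]$. The new $\eta$ restricts to $\omega_{s(y)}$ on
$F_y$. It vanishes on $D_j$, where the 1--form in parentheses is the differential
of $h_{j,s(y)}$. At $u=1$ the tail is constant and $\xi=0$ near $F$.

\smallskip\noindent\emph{Step 4: Making $\xi$ vanish near the thimbles.}
Removing small boundary collars from the thimbles leaves disjoint disks, with
$\xi=0$ near their boundaries. Along these disks, the forms $(1-u)\eta+u\zeta$ are
Lagrangian, framed, and compatible with $J^*$ at $K$. They are therefore fiberwise
symplectic nearby. (This is the only use of (5).) Lemma~\ref{cutoff} makes $\xi$
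vanish near $Z=F\cup\bigcup D_j$.

\smallskip\noindent\emph{Step 5: Making $\xi$ vanish near $f^{-1}(\Delta)$.}
Choose an outward radial vector field on the base, nonzero on $\Delta-\{0\}$ and
supported where $\zeta$ is fiberwise symplectic. Lift it to $X-(B\cup K)$,
$\zeta$--orthogonally to the fibers. The flow $\phi_T$ of the lift takes fibers to
fibers and preserves the restrictions of $\zeta$ to them.

Near $B$, the flow preserves $r$, because $r^2$ generates a circle action tangent
to the fibers. It is tangent to each Lagrangian $D_j$. In the chart at $x_j$ the
lift is a complex multiple of $\bar z$, and only the trajectories in $D_j$ run into
$x_j$. Thus $\phi_T$ is defined on $X-Z$ for all $T\ge0$, and maps it into itself.

The support of $\xi$ is a compact subset of $X-Z$. So the forms
$\zeta+(\phi_T)_*\xi$ are smooth on $X$, represent $c_f$, equal $\zeta$ near $Z$,
and are fiberwise symplectic. For large $T$ they equal $\zeta$ near
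$f^{-1}(\Delta)$.

\smallskip\noindent\emph{Step 6: The remaining disk.}
We are left with the closed, fiberwise symplectic forms in the class $c_f$ that
equal $\zeta$ near $B\cup f^{-1}(\Delta)$. The fibers over $\Delta'$ are isotopic
rel $B$. So for such an $\eta$, the class of $\eta|F_y-\omega_F$ in $H^2(F,B;\R)$
is independent of $y\in\Delta'$, and it vanishes on $\partial\Delta'$. The same
holds for $\zeta$. Thus $y\mapsto\eta|F_y$ is a map $\Delta'\to\M$ extending
$g_*\omega_F$.

Conversely, any extension can be deformed to a smooth one $\sigma_y$ that equals
$\zeta|F_y$ near $\partial\Delta'$. Write $\sigma_y-\zeta|F_y=da_y$, with $a_y$
vanishing near $B$ and for $y$ near $\partial\Delta'$. The $a_y$ define a 1--form
$a$ on $\Delta'\times F$, which extends by zero to $X$, and $\zeta+da$ realizes
$\sigma$. This works with parameters, and the forms realizing a given $\sigma$ make
up a convex set. So deformation classes of pairs correspond bijectively to homotopy
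classes of extensions.

By (\ref{exact}), an extension exists exactly when $[g]\in\Im i_*$. The group
$\pi_2(\M)$ then acts simply transitively on the classes of extensions. This proves
the first two assertions.

\smallskip\noindent\emph{Step 7: Symplectomorphisms.}
Let $G$ be the group of diffeomorphisms $\Phi$ of $X$ that preserve $f$ and fix
$f^{-1}(A)$. Each such $\Phi$ has $d\Phi=\id$ at $K$, since it fixes the singular
cones. It induces the identity on $N$, by $(*)$ and because it fixes $F$. So $G$
acts on pairs. We claim that $\Phi$ is isotopic in $G$ to a map that is the
identity near $B\cup f^{-1}(\Delta)$.

Let $m_t$ denote multiplication by $t$, both in $V$ and in the charts at $K$. The
germs $m_t^{-1}\Phi m_t$ form a smooth path from $\id$ (at $t=0$) to $\Phi$. They
preserve $f$ and fix $f^{-1}(A)$, and these properties survive cutting off the
generating vector field. So we may assume that $\Phi=\id$ near $B\cup K$. For $y$
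near $A$, the map $\Phi|F_y$ is now $C^1$--close to $\id$. Sliding along short
geodesics in the fibers, with a cutoff in $y$, makes $\Phi=\id$ over a neighborhood
of $A$. Conjugation by the flow $\phi_T$ then pushes the support of $\Phi$ off
$f^{-1}(\Delta)$, proving the claim.

Such a $\Phi$ is the same thing as a map $\Delta'\to\D$ that equals $\id$ near the
boundary. It changes the class of an extension by the image of
$[\Phi]\in\pi_2(\D)$ in $\pi_2(\M)$. To see this, make the extension equal to
$\omega_F$ on a subdisk, and $\Phi$ supported in that subdisk. By (\ref{exact}),
the $G$--orbits of deformation classes correspond to
$\pi_2(\M)/\pi_2(\D)\cong\ker i_*$.

\smallskip
It remains to treat $n\le2$. For $n=1$, the group $\D$ is discrete, and the area
forms in the class $c_f$ make up a nonempty convex set. For $n=2$, the space $\M$
is convex, so by (\ref{exact}) we must show that there is exactly one deformation
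class. Steps 1 and 2 still apply, and the enlarged class of pairs is now convex.

To see that it is nonempty, take a representative $\zeta$ of $c_f$ that is the
standard K\"ahler form near the finite set $B\cup K$. For each component $C$ of
$F_y-K$ we have $\int_C\zeta=\int_C\Theta=\#(B\cap C)>0$. So $C$ has an area form
with the same integral as $\zeta$ that agrees with $\zeta$ near $B\cup K$. These
area forms can be written as $(\zeta+d\alpha_y)|F_y$, for a 1--form $\alpha_y$ on
$X$ vanishing near $B\cup K$. The form $\zeta+d\alpha_y$ is also positive on nearby
fibers, so (\ref{patch}) gives the required $\eta$. The segment from $\omega_F$ to
$\eta|F$ is a tail.
\end{proof}

Finally, we show that the framing condition cannot be dropped. The example uses a
loop of diffeomorphisms of a kind familiar in 4--manifold topology; see for
instance \cite{LS}.

\begin{prop}\label{example}
Without condition {\rm(5)}, both the necessity of $[g]\in\Im i_*$ and the
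classification by $\ker i_*$ fail for $n=3$.
\end{prop}

\begin{proof}
Let $F=S^2\times S^2$ with both factors of area $1$. Let $B$ be the diagonal and
$S_1=S_2=S$ the antidiagonal, with Dehn twist $\tau$. Then $\tau^2=\delta$; this is
the relation given by hyperplane sections of the quadric threefold. By
\cite[Theorem 1]{S1} and its proof, $\D_{\omega_F}$ is weakly equivalent to the
discrete group $\mathbb Z$. Hence $\Im i_*$ and $\ker i_*$ are both trivial. Let
$(\omega,\psi)$ be a pair given by Theorem~\ref{pencil} for the pencil with
$[g]=0$.

The normal circle bundle of $S$ is $SO(3)$, and fiberwise rotation through $4\pi$
is a null-homotopic loop of right translations. So there is a loop $\ell_s$ in
$\D$, supported near $S$, that fixes $S$ and rotates its normal bundle through
$4\pi s$.

Given any pair satisfying (1)--(4), follow a point of $S$ through the isotopy and
then along a radius of $D_1$. Evaluate the forms on $(v,J^*w)$, for $v,w$ tangent
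to the spheres. This gives a path in $GL_2(\R)$ that starts at the identity. By
(3), it ends in the convex set of positive definite matrices. Its winding number is
invariant under deformations and under $G$, and vanishes for $(\omega,\psi)$. Now
let $\Phi$ act on the fibers over $U$ by $\ell_{\chi(|y|)}$, where $\chi$ is $0$
near $0$ and $1$ near $\partial U$, and by the identity elsewhere. Then
$(\Phi^*\omega,\psi)$ satisfies (1)--(4), but has winding number $\pm2$. So there
is more than one class.

Next, choose a band in $\Delta$ that crosses $A_1$ and separates the first critical
value from $0$ and $A_2$. Let $\Lambda$ be the diffeomorphism of $Y$ that runs
through the loop $\ell$ across this band and is the identity elsewhere. It fixes
the thimbles, and is the identity near $F\cup K$. The boundary $\partial\Delta$
crosses the band once in each direction, with monodromy $\tau$ in between. So
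$\Lambda$ extends to an isomorphism between the pencils classified by $0$ and by
$[g]=\pm([\ell]-[\tau\ell\tau^{-1}])$, up to conjugation by $\tau$. The second
pencil therefore also carries a pair satisfying (1)--(4).

It remains to check that $[g]\neq0$. A loop in $\D$ defines an $F$--bundle over
$S^2$. There is a unique degree--2 class $e$ on the total space that is dual to $S$
on the fiber and vanishes on the constant sections in $B$. The number $I=\int e^3$
defines a homomorphism $\pi_1(\D)\to\mathbb Z$. For $\ell$, the class $e$ is dual
to $S\times S^2$, whose normal bundle has bidegree $(-2,\pm2)$, so $I(\ell)=\mp8$.
Since $\tau$ sends $[S]$ to $-[S]$, conjugation by $\tau$ changes the sign of $I$.
Hence $I(g)=\pm16$.
\end{proof}

\begin{thebibliography}{CPP}
\bibitem[BH]{BH} C B\"ar, B Hanke, \emph{Local flexibility for open partial
differential relations}, arXiv:1809.05703.
\bibitem[CPP]{CPP} P Chakravarthy, J Payette, M Pinsonnault, \emph{Remarks on
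$J$--tame inflation}, arXiv:2403.19110.
\bibitem[D]{D} S\,K Donaldson, \emph{Lefschetz pencils on symplectic manifolds},
J. Differential Geom. 53 (1999) 205--236.
\bibitem[G]{G} R\,E Gompf, \emph{Symplectic structures from Lefschetz pencils in
high dimensions}, Geom. Topol. Monogr. 7 (2004) 267--290.
\bibitem[G1]{G1} R\,E Gompf, \emph{Toward a topological characterization of
symplectic manifolds}, J. Symplectic Geom. 2 (2004) 177--206.
\bibitem[LS]{LS} Y Lin, Y Sha, \emph{On the homotopy coherent Nielsen realization
problem for K3-type 4--manifolds}, arXiv:2606.24482.
\bibitem[Mc]{Mc} D McDuff, \emph{Symplectomorphism groups and almost complex
structures}, arXiv:math/0010274.
\bibitem[M]{M} J Moser, \emph{On the volume elements on a manifold}, Trans. Amer.
Math. Soc. 120 (1965) 286--294.
\bibitem[S1]{S1} P Seidel, \emph{Symplectic automorphisms of $T^*S^2$},
arXiv:math/9803084.
\bibitem[S2]{S2} P Seidel, \emph{A long exact sequence for symplectic Floer
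cohomology}, Topology 42 (2003) 1003--1063.
\bibitem[T]{T} W Thurston, \emph{Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. 55 (1976) 467--468.
\bibitem[W]{W} A Weinstein, \emph{Symplectic manifolds and their Lagrangian
submanifolds}, Adv. Math. 6 (1971) 329--346.
\end{thebibliography}
\end{document}
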